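# The gates of fractional revival in simple graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godsil and Zhang found infinitely many simple graphs with fractional revival between two non-cospectral vertices. In their graphs the two vertices are at distance two, and the walk acts on them by a rational reflection. We determine, up to a global phase, every unitary matrix by which a continuous quantum walk on a connected simple graph can act on a proper subset of the vertices. Each such matrix occurs at every distance $d\ge2$. We then answer the three questions of Godsil and Zhang: balanced revival between non-cospectral vertices exists, eigenvalues of degree four occur, and no tree has proper revival between non-cospectral vertices.

## 1. Introduction

Graphs are finite, simple, unweighted and, unless stated otherwise, connected. Let $X$ have adjacency matrix $A$ with spectral decomposition $A=\sum_\theta\theta E_\theta$, and put $U(\tau)=e^{i\tau A}$. Vertices $a,b$ are *cospectral* if $(E_\theta)_{aa}=(E_\theta)_{bb}$ for all $\theta$. The *support* of $a$ is $\{\theta:E_\theta e_a\neq0\}$. A vector or matrix is *positive* if all its entries are strictly positive. We write $W\sim W'$ if two unitary matrices differ by a scalar factor.

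A proper subset $S$ of $V(X)$ has *fractional revival* at time $\tau>0$ if the principal submatrix $U(\tau)_{SS}$ is unitary. If $U(\tau)_{SS}\sim W$, we say that $(X,S)$ *realizes* the *gate* $W$. For $S=\{a,b\}$, the revival is *proper* if $W_{ab}\ne0$ and *balanced* if $|W_{aa}|=|W_{ab}|$.

### Previous results

Chan, Coutinho, Tamon, Vinet and Zhan [2] showed that proper revival between cospectral vertices forces the support to consist of numbers of degree at most two. They gave non-cospectral examples on weighted paths and asked for unweighted ones. Chan et al. [1] gave a spectral test for revival on a subset of a given graph, and constructed weighted graphs with revival on every pair of vertices.

Godsil and Zhang [7] found the first unweighted non-cospectral examples, by fusing two stars. These graphs are bipartite, the two vertices are at distance two, and the gate is a reflection with rational entries. They also found unweighted graphs with overlapping revival pairs. They asked:

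1. Can a tree have proper revival between non-cospectral vertices?
2. Can revival between non-cospectral vertices be balanced?
3. Can the support of a vertex with proper revival contain a number of degree greater than two?

Later work treats, among other topics, twin vertices [10], approximate revival in graphs with vertex weights [4], and perfect state transfer on trees [3]. I know of no later exact unweighted non-cospectral examples with other gates or distances, and no earlier answers to the three questions.

### New results

**Theorem 1.** *Let $k\ge2$ and let $W$ be a $k\times k$ unitary matrix. The following are equivalent.*

**(a)** *Some $(X,S)$ realizes $W$.*

**(b)** *We have*
$$W\sim R\exp\big(i\pi\sqrt\Delta\,M\big),$$
*where $\Delta$ is a positive integer and $R,M$ are commuting rational symmetric matrices with $R^2=I$. Moreover, $R$ and $M$ have a positive common eigenvector whose $M$-eigenvalue is the largest of its conjugates over $\mathbb Q(\sqrt\Delta)$.*

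**(c)** *For every $d\ge2$, infinitely many graphs realize $W$ on a set of vertices that are pairwise at distance exactly $d$.*

For pairs this becomes explicit. For real $\gamma$ and $\varphi$, put
$$\delta=\sqrt{\gamma^2+4},\qquad Q=\frac1\delta\begin{pmatrix}\gamma&2\\2&-\gamma\end{pmatrix},\qquad W(\gamma,\varphi)=\cos\tfrac\varphi2\,I+i\sin\tfrac\varphi2\,Q .$$
Every gate of proper revival on a pair is $\sim W(\gamma,\varphi)$ for a unique $\gamma$ and a unique $\varphi\not\equiv0$ modulo $2\pi$. The two vertices are non-cospectral exactly when $\gamma\ne0$ (see Section 5).

**Theorem 2.** *Let $\varphi\not\equiv0\pmod{2\pi}$. Then $W(\gamma,\varphi)$ is realizable if and only if $\gamma$ is rational and one of the following holds:*

- *$\delta$ is irrational and $\varphi\equiv\pi\sqrt r\pmod{2\pi}$ for some rational $r>0$;*
- *$\delta$ is rational and $\varphi\equiv\pm\pi\sqrt r\pmod{\pi}$ for some rational $r\ge0$.*

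*Each of these gates is realized by infinitely many graphs at every distance $d\ge2$.*

The examples of [7] lie in the case $\delta\in\mathbb Q$, $\varphi=\pi$, $d=2$. Distance one is impossible for $\gamma\neq0$ by [1], so Theorem 2 lists every combination of gate and distance for non-cospectral pairs.

**Theorem 3.**

**(a)** *If a bipartite graph has proper revival between non-cospectral vertices, then the gate is a rational reflection and the vertices are joined by at least two shortest paths. In particular, the graph is not a tree.*

**(b)** *Balanced revival between non-cospectral vertices occurs at every distance $d\ge2$. Up to the order of the vertices, its gate is always the Hadamard matrix $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.*

**(c)** *If $\{a,b\}$ has proper revival, every number in the support of $a$ has degree $1$, $2$ or $4$. Degree $4$ occurs at every distance $d\ge2$.*

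**Theorem 4.** *Let $n\ge1$.*

**(a)** *Some graph has $2^n$ vertices with proper revival on every pair of them.*

**(b)** *Some graph has $2^n$ pairwise non-cospectral vertices, indexed by $\{0,1\}^n$, with proper revival on every pair that differs in one coordinate.*

**(c)** *Three vertices with proper revival on all three pairs are necessarily cospectral.*

The main work is the implication (b)⇒(c) of Theorem 1. It uses Jacobi matrices with prescribed spectrum, as in the design of weighted chains [5], and the standard passage from a weighted quotient to a graph (see, for example, [8]). The difficulty is to make the weights nonnegative and rational at the same time, since rationality forces all conjugate eigenvalues to be present. We handle this with a dominant eigenvalue and extra dimensions, in the spirit of Lind's realization of Perron numbers [9]. The resulting graphs are large, and we give no bound on their size.

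## 2. Necessity

The implication (c)⇒(a) of Theorem 1 is trivial. We prove (a)⇒(b).

Let $U(\tau)_{SS}\sim W$, put $\omega=\pi/\tau$, and let $D$ be the diagonal $0/1$ matrix of $S$. Then $D$ commutes with $U(\tau)$. Below, $\sigma$ ranges over $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Note that $\sigma E_\theta=E_{\sigma\theta}$.

We first show that $\omega^2\in\mathbb Q$, which is essentially due to Godsil [6]. The set
$$\Phi=\{\theta-\theta':E_\theta DE_{\theta'}\ne0\}$$
is Galois-stable and lies in $2\omega\mathbb Z$. Since $X$ is connected and $S$ is proper, $D$ does not commute with $A$, so $\Phi\neq\{0\}$. Thus $\Phi$ generates a Galois-stable group $2j\omega\mathbb Z$ for some integer $j\ge1$. Hence $\sigma\omega=\chi(\sigma)\omega$ with $\chi(\sigma)=\pm1$. We may therefore write $\tau=\pi q\sqrt\Delta$, with $q>0$ rational and $\Delta$ a positive integer.

For an algebraic number $x$, let $\operatorname{av}(x)\in\mathbb Q$ be the mean of its conjugates. For real $y$, let $[y]$ be the nearest integer, with ties going to the even integer. Then $[-y]=-[y]$ and $[y+2]=[y]+2$. Define
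$$\ell(\theta)=[\operatorname{av}(\theta/\omega)],\qquad m(\theta)=\theta-\ell(\theta)\,\omega .$$
We have $\ell(\sigma\theta)=\chi(\sigma)\ell(\theta)$, and hence $m(\sigma\theta)=\sigma(m(\theta))$. It follows that
$$\widetilde R=\sum_\theta(-1)^{\ell(\theta)}E_\theta,\qquad \widetilde M=\sum_\theta m(\theta)E_\theta$$
are rational matrices. They satisfy $U(\tau)=\widetilde R\,e^{i\tau\widetilde M}$.

If $e^{i\tau\theta}=e^{i\tau\theta'}$, then $\theta'=\theta+2j\omega$ for an integer $j$. So $\ell(\theta')=\ell(\theta)+2j$ and $m(\theta')=m(\theta)$. Therefore $\widetilde R$ and $\widetilde M$ are polynomials in $U(\tau)$, and they commute with $D$. With $R=\widetilde R_{SS}$ and $M=q\widetilde M_{SS}$ we get the factorization in (b).

Let $\theta_1$ be the largest eigenvalue of $A$. The restriction of the Perron vector to $S$ is a positive common eigenvector of $R$ and $M$, with $M$-eigenvalue $q\,m(\theta_1)$. If $\sigma$ fixes $\sqrt\Delta$, then
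$$\sigma(m(\theta_1))=\sigma\theta_1-\ell(\theta_1)\omega\le m(\theta_1).$$
This proves (b). ∎

Restricting other eigenvectors to $S$ shows that every $\theta$ in the support of a vertex of $S$ satisfies
$$q\theta=m+\ell/\sqrt\Delta\quad\text{for some eigenvalue $m$ of $M$ and some }\ell\in\mathbb Z. \tag{1}$$

## 3. Three tools

The first tool turns a nonnegative rational operator into a simple graph while keeping $k$ given vectors as single vertices.

**Lemma 5.** *Let $C$ be a self-adjoint operator on a Euclidean space $\mathcal H$, and let $e_1,\dots,e_k\in\mathcal H$ be orthonormal. Suppose that finitely many vectors $f_\alpha$ and positive rationals $\nu_\alpha$ satisfy*
$$\sum_se_se_s^T+\sum_\alpha\nu_\alpha f_\alpha f_\alpha^T=I, \tag{2}$$
$$\langle e_s,Ce_t\rangle=0,\qquad\langle e_s,Cf_\alpha\rangle\in\{0,1\},\qquad\langle f_\alpha,Cf_\beta\rangle\in\mathbb Q_{\ge0} \tag{3}$$
*for all $s,t,\alpha,\beta$. Then for infinitely many positive integers $N$ there is a simple graph, possibly disconnected, with distinguished vertices $1,\dots,k$ such that*
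$$(A^r)_{st}=N^r\langle e_s,C^re_t\rangle\qquad(r\ge0,\ 1\le s,t\le k).$$

*Proof.* Put $n_\alpha=N^2\nu_\alpha$ and $r_{\alpha\beta}=N\nu_\beta\langle f_\alpha,Cf_\beta\rangle$. If $N$ is sufficiently large and divisible, these are even integers and $r_{\alpha\beta}<n_\beta$. Also $n_\alpha r_{\alpha\beta}=n_\beta r_{\beta\alpha}$.

Take vertices $1,\dots,k$ and disjoint cells $V_\alpha$ of size $n_\alpha$, each numbered from $0$. Add edges as follows.

- Put an $r_{\alpha\alpha}$-regular circulant on $V_\alpha$.
- For each pair $\alpha<\beta$, join vertex $j$ of $V_\alpha$ to the $r_{\alpha\beta}$ consecutive vertices of $V_\beta$ starting at $jr_{\alpha\beta}$ modulo $n_\beta$. Each vertex of $V_\beta$ then has $r_{\beta\alpha}$ neighbours in $V_\alpha$.
- Join $s$ to all of $V_\alpha$ when $\langle e_s,Cf_\alpha\rangle=1$.

For $v\in\mathcal H$, let $\iota v$ be the function equal to $\langle e_s,v\rangle$ at $s$ and to $\langle f_\alpha,v\rangle/N$ on $V_\alpha$. By (2) and (3),
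$$(A\iota v)(s)=N\sum_\alpha\nu_\alpha\langle Ce_s,f_\alpha\rangle\langle f_\alpha,v\rangle=N\langle e_s,Cv\rangle .$$
For $x\in V_\alpha$,
$$(A\iota v)(x)=\sum_s\langle Cf_\alpha,e_s\rangle\langle e_s,v\rangle+\sum_\beta\nu_\beta\langle Cf_\alpha,f_\beta\rangle\langle f_\beta,v\rangle=\langle f_\alpha,Cv\rangle .$$
Thus $A\iota=N\iota C$. Equation (2) forces $f_\alpha\perp e_t$, so $\iota e_t$ is the indicator of vertex $t$. The claim follows. ∎

The second tool places any list of subdominant eigenvalues in a positive matrix.

**Lemma 6.** *Let $\lambda>0$ and $\eta_1,\dots,\eta_p\in(-\lambda,\lambda)$. There is a rational diagonal matrix $Z$, possibly empty, such that the space on which $T=\operatorname{diag}(\lambda,\eta_1,\dots,\eta_p)\oplus Z$ acts has an orthonormal basis $(y_\alpha)$ with the following properties: every $y_\alpha$ has positive first coordinate, and $\langle y_\alpha,Ty_\beta\rangle>0$ for all $\alpha,\beta$.*

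*Proof.* The matrix
$$P=\lambda\bigotimes_{j=1}^p\frac12\begin{pmatrix}1+\eta_j/\lambda&1-\eta_j/\lambda\\1-\eta_j/\lambda&1+\eta_j/\lambda\end{pmatrix}$$
is positive and symmetric. Its eigenvalues are $\lambda\prod_{j\in J}(\eta_j/\lambda)$ for $J\subseteq\{1,\dots,p\}$, and the all-ones vector has eigenvalue $\lambda$. So
$$P=O\big(\operatorname{diag}(\lambda,\eta_1,\dots,\eta_p)\oplus Z_0\big)O^T,$$
where $Z_0$ is diagonal and $O$ is orthogonal with positive first column. The right side stays positive when $Z_0$ is replaced by a close rational diagonal matrix $Z$. Take the rows of $O$ as the $y_\alpha$. ∎

The third tool is the correspondence between measures and Jacobi matrices. Let $\mu$ be a finitely supported probability measure on $\mathbb R$, and let $p_0,p_1,\dots$ be its orthonormal polynomials, with positive leading coefficients. In this basis, multiplication by the variable is a symmetric tridiagonal matrix. Denote its diagonal entries by $c_1(\mu),c_3(\mu),\dots$ and its off-diagonal entries by $c_2(\mu),c_4(\mu),\ldots>0$. We use these standard facts [11].

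- **(J1)** Every real sequence $c_1,\dots,c_{2n-1}$ whose even-indexed terms are positive comes from a measure with exactly $n$ atoms. The atoms are the eigenvalues of the Jacobi matrix.
- **(J2)** Among measures with at least $n$ atoms, and for $r\le2n-1$, the numbers $c_1,\dots,c_r$ and the moments of orders $1,\dots,r$ determine each other. The numbers $c_1,\dots,c_{2n-1}$ and the polynomials $p_0,\dots,p_{n-1}$ depend continuously on the moments of order at most $2n-1$.

## 4. The construction

We prove (b)⇒(c) in Theorem 1. Fix $d\ge2$ and put $n=d+1$. Adding a rational multiple of $I$ to $M$ preserves (b). So we may assume that $M$ is positive definite and that $W=R\exp(i\pi\sqrt\Delta M)$.

Let $F$ be the field generated by $\sqrt\Delta$ and the eigenvalues of $M$. It is a totally real Galois extension of $\mathbb Q$. Let $G$ be its Galois group.

### Step 1. An eigenbasis permuted by $G$

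The joint eigenspace of $(R,M)$ for a joint eigenvalue $(\varepsilon,m)$ is defined over $\mathbb Q(m)$. Choose one joint eigenvalue from each $G$-orbit, including that of the positive eigenvector in (b). For each chosen eigenspace, take an orthogonal basis with entries in $\mathbb Q(m)$. By density, the basis of the distinguished eigenspace can begin with a positive vector $x_1$. Apply $G$ to get bases of the other eigenspaces. This is well defined because $\sigma m$ determines $\sigma$ on $\mathbb Q(m)$.

We obtain an orthogonal basis $x_1,\dots,x_k$ with $Rx_j=\varepsilon_jx_j$ and $Mx_j=m_jx_j$. The group $G$ acts on the indices so that
$$\sigma x_j=x_{\sigma (j)},\qquad \sigma m_j=m_{\sigma (j)},\qquad\varepsilon_{\sigma (j)}=\varepsilon_j .$$
Also, $\sigma m_1=m_1$ implies $\sigma(1)=1$. Put $\Pi_j=x_jx_j^T/|x_j|^2$. Then $\sum_j\Pi_j=I$, and $\Pi_1$ is positive.

### Step 2. Admissible measures on arithmetic progressions

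Let $\mu=(\mu_1,\dots,\mu_k)$ be finitely supported probability measures, each with at least $n$ atoms. Put
$$K_r=\sum_jc_r(\mu_j)\,\Pi_j\qquad(1\le r\le2n-1).$$
For even $r$, the matrix $K_r$ is invertible. Call $\mu$ *admissible* if the following hold.

- **(A1)** For $r<d$, we have $K_r=0$ if $r$ is odd and $K_r=I$ if $r$ is even.
- **(A2)** For $d\le r\le2n-1$, the matrix $K_r$ is positive.
- **(A3)** If $d=2$, then $K_2^2$ is strictly diagonally dominant, and $K_2^{-1}K_3K_2^{-1}$ and $K_2^{-1}K_4$ are positive.

Let $\kappa_r$ be the number of closed walks of length $r$ at an end of the $n$-vertex path. By (J2), condition (A1) says that every $\mu_j$ has $r$-th moment $\kappa_r$ for $0\le r<d$. Conditions (A2) and (A3) are open. So admissibility survives any sufficiently small change of the moments of order at most $2n-1$ that fixes those of order less than $d$.

An admissible tuple exists. By (J1), choose measures with exactly $n$ atoms each that satisfy (A1) and have $K_r=I+\Pi_1$ for $r\ge d$. When $d=2$, make one exception and take $c_2(\mu_1)=\sqrt{1+1/k}$. Then $K_2^2=I+\Pi_1/k$ is strictly diagonally dominant. The matrices $K_2$, $K_2^{-1}K_3K_2^{-1}$ and $K_2^{-1}K_4$ each have the form $I+c\,\Pi_1$ with $c>0$.

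For a positive integer $L$, define
$$\mathcal L_j=\Big\{\frac{m_j+\ell/\sqrt\Delta}{L}:\ \ell\in\mathbb Z,\ (-1)^\ell=\varepsilon_j\Big\},\qquad\tau=\pi L\sqrt\Delta .$$
Then
$$e^{i\tau\theta}=\varepsilon_je^{i\pi\sqrt\Delta\,m_j}\qquad(\theta\in\mathcal L_j). \tag{4}$$
Move each atom of $\mu_j$ to a nearest point of $\mathcal L_j$. Solve a Vandermonde system for new masses that preserve the moments of order less than $n$. As $L\to\infty$, the new atoms and masses tend to the old ones.

For large $L$, which we now fix, this gives an admissible tuple $\mu'$ in which $\mu_j'$ has exactly $n$ atoms, all in $\mathcal L_j$.

### Step 3. A dominant atom

The group $G$ acts on the pairs $(j,\theta)$ with $\theta\in\mathcal L_j$, by $\sigma(j,\theta)=(\sigma(j),\sigma\theta)$. Take
$$\Lambda=(m_1+\ell/\sqrt\Delta)/L\in\mathcal L_1$$
with $\ell>0$. Let $\Theta$ be the union of the orbit of $(1,\Lambda)$ and the orbits of all $(j,\theta)$ with $\theta$ an atom of $\mu'_j$. We claim that for large $\ell$,
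$$|\theta|<\Lambda\quad\text{for all }(j,\theta)\in\Theta\setminus\{(1,\Lambda)\}. \tag{5}$$

Only the orbit of $(1,\Lambda)$ needs checking. If $\sigma$ fixes $\sqrt\Delta$, then $0<\sigma m_1\le m_1$ by (b), and equality forces $\sigma$ to fix $(1,\Lambda)$. If $\sigma$ negates $\sqrt\Delta$, then $|\sigma m_1-\ell/\sqrt\Delta|<\ell/\sqrt\Delta$ for large $\ell$, since $\sigma m_1>0$. This proves (5). Fix such an $\ell$.

Add to $\mu_1'$ an atom of mass $\epsilon>0$ at $\Lambda$. Change the other $n$ masses of $\mu'_1$ by $O(\epsilon)$ so as to preserve the moments of order less than $n$. For small $\epsilon$, the resulting tuple $\mu''$ is admissible.

Let $\lambda=c_{2n+1}(\mu_1'')$ be the last diagonal entry of the Jacobi matrix of $\mu''_1$. The trace of this matrix exceeds that of $\mu_1'$ by $\Lambda$. By (J2), its first $n$ diagonal entries tend to those of $\mu_1'$ as $\epsilon\to0$. Hence $\lambda\to\Lambda$. Fix $\epsilon$ so small that
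$$|\theta|<\lambda\quad\text{for all }(j,\theta)\in\Theta\setminus\{(1,\Lambda)\}. \tag{6}$$

### Step 4. A nonnegative block tridiagonal matrix

Identify a tuple of measures supported on $\Theta$ with its vector of masses $w\in\mathbb R_{\ge0}^\Theta$. Let $w''$ correspond to $\mu''$.

By (6), we may apply Lemma 6 to $\lambda$ and the list of second coordinates of the points of $\Theta$ where $w''$ vanishes. Let $Z$ be the resulting $z\times z$ matrix. Define
$$\mathcal H=\mathbb R^\Theta\oplus\mathbb R^z,\qquad C=\operatorname{diag}(\theta)_{(j,\theta)\in\Theta}\oplus Z .$$
These are now fixed, and only $w$ will vary.

For admissible $w$, let $p_{j,h}$ be the orthonormal polynomials of its $j$-th measure. For $0\le h<n$ and $1\le s\le k$, define $u_{h,s}\in\mathbb R^\Theta$ by
$$u_{h,s}(j,\theta)=\sqrt{w(j,\theta)}\;p_{j,h}(\theta)\,\frac{x_j(s)}{|x_j|}.$$
These vectors are orthonormal, because $\sum_j\Pi_j=I$, and they depend continuously on $w$. For $h\le n-2$, the three-term recurrence gives
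$$Cu_{h,s}=\sum_t\Big((K_{2h})_{st}\,u_{h-1,t}+(K_{2h+1})_{st}\,u_{h,t}+(K_{2h+2})_{st}\,u_{h+1,t}\Big), \tag{7}$$
where the first term is absent for $h=0$. Also $\langle u_{n-1,s},Cu_{n-1,t}\rangle=(K_{2n-1})_{st}$.

Put $e_s=u_{0,s}$. For $h<n$, let the *layer* $\mathcal H_h$ be the span of $u_{h,1},\dots,u_{h,k}$. Let the last layer $\mathcal H_n$ be the orthogonal complement of the others. By (7), $C$ is block tridiagonal with respect to $\mathcal H_0,\dots,\mathcal H_n$, and
$$\mathcal H_0\oplus\dots\oplus\mathcal H_h=\operatorname{span}\{C^re_s:r\le h,\ 1\le s\le k\}\qquad(h<n). \tag{8}$$

**Claim.** *For every admissible $w$ sufficiently near $w''$, the layer $\mathcal H_n$ has an orthonormal basis $(y_\alpha)$ with*
$$\langle y_\alpha,Cy_\beta\rangle>0,\qquad\langle u_{n-1,s},Cy_\alpha\rangle>0\qquad\text{for all }\alpha,\beta,s. \tag{9}$$

First take $w=w''$. Exactly $kn+1$ points then have positive mass. So $\mathcal H_n$ has an orthonormal basis consisting of:

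- the vector $\xi$ with $\xi(1,\theta)=\sqrt{w''(1,\theta)}\,p_{1,n}(\theta)$ and all other entries zero;
- the coordinate vectors of the points of mass zero;
- the standard basis of $\mathbb R^z$.

In this basis, the compression of $C$ to $\mathcal H_n$ is the matrix $T$ of Lemma 6. The component of $Cu_{n-1,s}$ in $\mathcal H_n$ is $c_{2n}(\mu''_1)\,x_1(s)\,|x_1|^{-1}\xi$, a positive multiple of $\xi$. Lemma 6 now gives (9).

For $w$ near $w''$, project the basis $(y_\alpha)$ onto the new $\mathcal H_n$ and orthonormalize it. The strict inequalities persist, which proves the claim.

### Step 5. Rationality

Call $g:\Theta\to F$ *equivariant* if $g(\sigma(j,\theta))=\sigma (g(j,\theta))$ for all $\sigma\in G$. The equivariant functions form a $\mathbb Q$-vector space $\mathcal E$. On an orbit with stabilizer $H$, they are the elements of the fixed field $F^H$, listed under all its real embeddings. Hence a $\mathbb Q$-basis of $\mathcal E$ is an $\mathbb R$-basis of $\mathbb R^\Theta$.

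Consider the linear system
$$\sum_{(j,\theta)\in\Theta}w(j,\theta)\,\theta^r\,\Pi_j=\kappa_rI\qquad(0\le r<d), \tag{10}$$
which expresses (A1) together with total mass one. The left side is a rational matrix when $w\in\mathcal E$. So the system has rational coefficients in a basis of $\mathcal E$, and its equivariant solutions are dense among its real solutions.

The vector $w''$ is a solution. There are positive solutions arbitrarily near it: give each massless point a tiny mass, and compensate on the $n$ atoms of each $\mu_j'$. Therefore there are positive equivariant solutions arbitrarily near $w''$. Fix one, $w$, that is admissible and satisfies (9).

Call a vector of $\mathcal H$ *rational* if it has the form
$$\Big(\sqrt{w(j,\theta)}\;g(j,\theta)/|x_j|\Big)_{(j,\theta)\in\Theta}\oplus v\qquad(g\in\mathcal E,\ v\in\mathbb Q^z).$$
The rational vectors form a $C$-invariant $\mathbb Q$-vector space that spans $\mathcal H$ and contains every $e_s$. Their inner products are rational, because $\sum wgg'/|x_j|^2$ is $G$-invariant. By (8) and Gram–Schmidt without normalization, every layer is spanned by rational vectors.

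### Step 6. The graph

We choose an orthogonal basis of rational vectors in each layer $\mathcal H_h$ with $1\le h\le n$.

If $2h<d$, keep the basis $(u_{h,s})_s$. It is rational because (A1) and (7) give $u_{h,s}=Cu_{h-1,s}-u_{h-2,s}$, where $u_{-1,s}=0$.

If $2h\ge d$, then by (A2) and (9) the blocks of $C$ joining $\mathcal H_h$ to itself and to its neighbouring layers are positive. Approximate the orthonormal basis of $\mathcal H_h$ by rational vectors of $\mathcal H_h$, and apply Gram–Schmidt without normalization. If the approximations are close enough, the corresponding inner products $\langle f,Cf'\rangle$ remain positive.

Let the $f_\alpha$ be all the chosen vectors, and put $\nu_\alpha=|f_\alpha|^{-2}$. Then (2) holds, every $\langle f_\alpha,Cf_\beta\rangle$ is a nonnegative rational, and $\langle e_s,Ce_t\rangle=(K_1)_{st}=0$. If $d\ge3$, then $Ce_s=u_{1,s}$, so (3) holds in full.

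If $d=2$, we use different vectors in $\mathcal H_1$. Let $g_s=\sum_t(K_2^{-1})_{st}u_{1,t}$. These vectors form the basis of $\mathcal H_1$ dual to $Ce_1,\dots,Ce_k$, so they are rational. The Gram matrix of the $Ce_s$ is $\Gamma=K_2^2$, which is rational and positive. The projection onto $\mathcal H_1$ equals
$$\sum_{s,t}\Gamma_{st}\,g_sg_t^T=\sum_{s<t}\Gamma_{st}(g_s+g_t)(g_s+g_t)^T+\sum_s\Big(\Gamma_{ss}-\sum_{t\ne s}\Gamma_{st}\Big)g_sg_s^T .$$
All coefficients on the right are positive, by (A3). Use the vectors $g_s+g_t$ and $g_s$ with these coefficients as weights, so that (2) still holds. Their inner products with $Ce_1,\dots,Ce_k$ are $0$ or $1$. By (A3),
$$\langle g_s,Cg_t\rangle=(K_2^{-1}K_3K_2^{-1})_{st}>0,\qquad\langle g_s,Cu_{2,t}\rangle=(K_2^{-1}K_4)_{st}>0 .$$
So (3) holds when the rational basis of $\mathcal H_2$ is close enough to $(u_{2,t})_t$.

Now apply Lemma 5, and let $S=\{1,\dots,k\}$. By (4),
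$$U(\tau/N)_{SS}=\big(e_s^Te^{i\tau C}e_t\big)_{s,t}=\sum_{(j,\theta)}w(j,\theta)e^{i\tau\theta}\,\Pi_j=\sum_j\varepsilon_je^{i\pi\sqrt\Delta\,m_j}\,\Pi_j=W .$$

It remains to check the distances. Let $s\neq t$. By (10), $(A^r)_{st}=0$ for $r<d$. In the orthonormal basis formed by the $u_{h,s}$ and the $y_\alpha$, the matrix of $C$ is nonnegative. It has a walk of length $d$ and positive weight from $e_s$ to $e_t$: ascend along the $u_{h,s}$, cross by the positive entry $(K_d)_{st}$, and descend along the $u_{h,t}$. Hence $(A^d)_{st}>0$.

So the vertices of $S$ are pairwise at distance $d$, and we let $X$ be the component containing them. The degree of vertex $1$ is $N^2|Ce_1|^2$, so varying $N$ gives infinitely many graphs. This proves Theorem 1. ∎

## 5. Pairs of vertices

We recall some facts from [1, 7]. Suppose $S=\{a,b\}$ has proper revival with gate $W$. Since $W$ is symmetric and unitary, its real and imaginary parts commute, so it has a real orthogonal eigenbasis. Since $W$ is not diagonal, its eigenvalues are distinct and its eigenvectors are $(\rho,1)^T$ and $(-1,\rho)^T$ for some $\rho>0$.

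Put $\gamma=\rho-1/\rho$, so that $\delta=\rho+1/\rho$. The two vectors are then eigenvectors of $Q$, with eigenvalues $1$ and $-1$. Hence $W\sim W(\gamma,\varphi)$, where $e^{i\varphi}$ is the ratio of the corresponding eigenvalues of $W$.

The restriction to $S$ of a $\theta$-eigenvector of $A$ is either zero or an $e^{i\tau\theta}$-eigenvector of $U(\tau)_{SS}$. So for every $\theta$,
$$E_\theta e_b=\rho^{-1}E_\theta e_a\quad\text{or}\quad E_\theta e_b=-\rho\,E_\theta e_a . \tag{11}$$
It follows that
$$(A^r)_{aa}-(A^r)_{bb}=\gamma\,(A^r)_{ab}\qquad(r\ge0). \tag{12}$$
Thus $a$ and $b$ are cospectral if and only if $\gamma=0$.

### Proof of Theorem 2

We determine when $W=W(\gamma,\varphi)$ satisfies Theorem 1(b). The matrices $R$ and $M$ must commute with $W$, and they cannot both be scalar. The real symmetric matrices commuting with $W$ are those of the form $uI+v\delta Q$. A non-scalar rational one exists exactly when $\gamma\in\mathbb Q$.

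Assume $\gamma\in\mathbb Q$. The choices are $M=uI+v\delta Q$ with $u,v\in\mathbb Q$, together with $R=\pm I$ or, if $\delta\in\mathbb Q$, also $R=\pm Q$. They give
$$\varphi\equiv2\pi v\delta\sqrt\Delta\quad(R=\pm I),\qquad\varphi\equiv\pi+2\pi v\delta\sqrt\Delta\quad(R=\pm Q) \tag{13}$$
modulo $2\pi$. The positive common eigenvector must be $(\rho,1)^T$, with $M$-eigenvalue $u+v\delta$. So the condition on conjugates says that $v\ge0$ or $\delta\in\mathbb Q(\sqrt\Delta)$.

As $v>0$ and $\Delta$ vary, $2v\delta\sqrt\Delta$ runs through the square roots of all positive rationals. If $\delta$ is rational, every $v$ is allowed, and we get the second case of the theorem.

If $\delta$ is irrational, then $R=\pm I$, and the choices $v>0$ give the first case. A choice $v<0$ requires $\delta\sqrt\Delta\in\mathbb Q$. Then $\varphi/\pi$ is congruent modulo $2$ to a positive rational, which the first case already covers. The last assertion follows from Theorem 1(c). ∎

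### Proof of Theorem 3

**(a)** Let $d$ be the distance from $a$ to $b$. If $d$ were odd, (12) with $r=d$ would give $\gamma=0$. So $d$ is even, and $U(\tau)_{SS}=\cos(\tau A)_{SS}$ is real. It is symmetric, orthogonal and not diagonal, so it equals $\pm Q$.

Every $\theta$ in the common support of $a$ and $b$ therefore has $e^{i\tau\theta}=\pm1$. That is, $\theta\in\omega\mathbb Z$, where $\omega=\pi/\tau$. By Section 2, $\omega^2\in\mathbb Q$, so every conjugate of $\theta$ is $\pm\theta$. Summing over the support, we see that
$$U(\tau)_{SS}=\sum_\theta(-1)^{\theta/\omega}(E_\theta)_{SS}$$
is Galois-invariant. Thus $Q$ is rational, and so are $\gamma$, $\delta$ and $\rho=(\gamma+\delta)/2$.

Write $\rho=x/y$ with $x,y$ coprime positive integers. Since $\gamma\ne0$, we have $xy\ge2$. The fraction $\gamma=(x^2-y^2)/(xy)$ is in lowest terms. By (12), $xy$ divides $(A^d)_{ab}$, which is the number of shortest paths from $a$ to $b$.

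**(b)** The Hadamard matrix is $\sim W(2,\pi)$, so Theorem 2 gives existence.

For uniqueness, note that $|W_{ab}|^2=4\sin^2(\varphi/2)/(\gamma^2+4)$. So the revival is balanced exactly when $2\cos\varphi=-\gamma^2/2$. Godsil and Zhang [7] found this identity and deduced $|\gamma|=2$ under an extra periodicity assumption, which we now remove.

By Theorem 2, $\gamma$ is rational and $\varphi/\pi$ is algebraic. The identity shows that $e^{i\varphi}$ is algebraic. The Gelfond–Schneider theorem says that $e^{i\pi x}$ is transcendental for every irrational algebraic $x$, so $\varphi/\pi\in\mathbb Q$. Hence $-\gamma^2/2=2\cos\varphi$ is an algebraic integer. It is also rational and lies in $[-2,0)$, so $\gamma^2\in\{2,4\}$. This forces $\gamma=\pm2$ and $\varphi\equiv\pi$.

**(c)** The eigenvalues of $M$ are $u\pm v\delta$. By (1), the support lies in $\mathbb Q(\delta,\sqrt\Delta)$, whose degree divides $4$.

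By Theorem 2, the gate $W(1,\pi\sqrt2)$ is realized at every distance $d\geq 2$. Take any such realization, and apply Section 2 to it. Here $\delta=\sqrt5$, so (13) gives $2v\sqrt{5\Delta}=\sqrt2+2j$ for an integer $j$. Squaring shows that $j=0$. Hence $v\ne0$, and $\sqrt\Delta$ is a rational multiple of $\sqrt{10}$.

By (1), every $\theta$ in the support satisfies
$$q\theta=u\pm v\sqrt5+\ell/\sqrt\Delta .$$
This number has degree $4$ unless $\ell=0$, which happens for at most two values of $\theta$. The support has at least $d+1\ge3$ elements, because $e_a,Ae_a,\dots,A^de_a$ are linearly independent. ∎

### An explicit Hadamard gate

The following example can be checked without Section 4. Let
$$H=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad B=\begin{pmatrix}35&0\\5&12\\0&25\\0&19\end{pmatrix},\qquad C=\begin{pmatrix}0&36I&0\\36I&22I+15H&B^T\\0&B&\frac{53}2I+\frac1{20}BB^T\end{pmatrix}.$$
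Then $C$ is a nonnegative rational symmetric $8\times8$ matrix, and $B^TB=1190I+60H$.

Let $Hx=\epsilon x$ with $x\neq 0$ and $\epsilon=\pm\sqrt2$. The vectors $(x,0,0)$, $(0,x,0)$ and $(0,0,Bx)$ span a $C$-invariant subspace. On it, $C$ is a Jacobi matrix with diagonal $0,\ 22+15\epsilon,\ 86+3\epsilon$ and squared off-diagonal entries $1296,\ 1190+60\epsilon$. Its eigenvalues are
$$36+54\epsilon,\qquad36+6\epsilon,\qquad36-42\epsilon .$$
At $\tau=\pi/(12\sqrt2)$, all three give the phase $ie^{36i\tau}\epsilon/\sqrt2$. So the top left $2\times2$ block of $e^{i\tau C}$ is $\sim H/\sqrt2$.

Let $e_1,\dots,e_8$ be the standard basis. Lemma 5 applies with distinguished vectors $e_1,e_2$, the vectors $e_3/36,\ e_4/36$ of weight $36^2$, and $e_5,\dots,e_8$ of weight $1$. It gives simple graphs with balanced revival between non-cospectral vertices at distance three.

## 6. Overlapping pairs: proof of Theorem 4

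By Theorem 1 and the Perron–Frobenius theorem, $W=e^{i\pi M}$ is realizable whenever $M$ is rational, symmetric, nonnegative and irreducible. If $(X,S)$ realizes $W$ at time $\tau$, then it realizes $W^j$ at time $j\tau$.

**(a)** For each nonzero $g\in\mathbb Z_2^n$, let $P_g$ be the permutation matrix of translation by $g$. Choose distinct primes $p_g$ and take $M=\sum_gP_g/p_g$. For $j=\prod_{g'\ne g}p_{g'}$,
$$W^j\sim\cos(\pi j/p_g)\,I+i\sin(\pi j/p_g)\,P_g .$$
The sine is nonzero, so every pair $\{x,x+g\}$ has proper revival.

**(b)** Choose distinct primes $p_1,\dots,p_n$. On $(\mathbb R^2)^{\otimes n}$, let $P_h$ act as the orthogonal projection onto $(p_h,1)^T$ in factor $h$ and as the identity in the other factors. Take $M=\sum_h2P_h/p_h$. For $j=\prod_{h'\ne h}p_{h'}$,
$$W^j=I+(e^{2\pi ij/p_h}-1)P_h .$$
This gives proper revival on every pair that differs only in coordinate $h$.

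The eigenvalues $\exp(2\pi i\sum_{h\in J}1/p_h)$ of $W$, for $J\subseteq\{1,\dots,n\}$, are distinct. So the only positive eigenvector of $W$, up to scale, is $\bigotimes_h(p_h,1)^T$. The Perron vector of $X$ restricts on $S$ to a multiple of this vector, whose entries are distinct. Cospectral vertices have equal Perron entries, so no two vertices of $S$ are cospectral.

**(c)** Let the vertices be $a,b,c$. By (11), on the support of $a$ we have
$$E_\theta e_b=f(\theta)E_\theta e_a,\qquad E_\theta e_c=g(\theta)E_\theta e_a,$$
where $f$ takes values in $\{1/\rho,-\rho\}$ and $g$ takes values in $\{1/\rho',-\rho'\}$ for some $\rho,\rho'>0$.

Under the probability measure $\theta\mapsto(E_\theta)_{aa}$, the functions $f$, $g$ and $fg$ have mean zero, because $e_a,e_b,e_c$ are orthogonal. So $f$ and $g$ are nonconstant, two-valued and uncorrelated, and hence independent. Therefore $g/f$ takes each of the values
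$$\rho/\rho',\qquad\rho'/\rho,\qquad-\rho\rho',\qquad-1/(\rho\rho').$$
By (11) for the pair $\{b,c\}$, the function $g/f$ takes only one positive value and one negative value. Hence $\rho=\rho'=1$, and the three vertices are cospectral. ∎

## References

1. A. Chan, G. Coutinho, W. Drazen, O. Eisenberg, C. Godsil, G. Lippner, M. Kempton, C. Tamon, H. Zhan, *Fundamentals of fractional revival in graphs*, Linear Algebra Appl. 655 (2022), 129–158.
2. A. Chan, G. Coutinho, C. Tamon, L. Vinet, H. Zhan, *Quantum fractional revival on graphs*, Discrete Appl. Math. 269 (2019), 86–98.
3. G. Coutinho, E. Juliano, T. J. Spier, *No perfect state transfer in trees with more than 3 vertices*, arXiv:2305.10199.
4. W. Drazen, M. Kempton, G. Lippner, *Pretty good fractional revival via diagonal perturbation: theory and examples*, Algebr. Comb. 7 (2024), 1507–1523.
5. V. X. Genest, L. Vinet, A. Zhedanov, *Quantum spin chains with fractional revival*, Ann. Physics 371 (2016), 348–367.
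6. C. Godsil, *Real state transfer*, arXiv:1710.04042.
7. C. Godsil, X. Zhang, *Fractional revival on non-cospectral vertices*, arXiv:2110.07762.
8. A. Kay, *The perfect state transfer graph limbo*, arXiv:1808.00696.
9. D. Lind, *The entropies of topological Markov shifts and a related class of algebraic integers*, Ergodic Theory Dynam. Systems 4 (1984), 283–300.
10. H. Monterde, *Fractional revival between twin vertices*, arXiv:2303.04952.
11. T. S. Chihara, *An Introduction to Orthogonal Polynomials*, Gordon and Breach, 1978.
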